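\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[A short proof of the interior $C^2$ estimate]
{A short proof of the interior $C^2$ estimate for the Monge-Amp\`{e}re equation in dimension $n=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 35J96, 35B45, 35B50}
\thanks{Keywords: interior $C^2$ estimate, Monge-Amp\`{e}re equation, barrier, maximum principle}

\begin{abstract}
We prove Heinz's interior $C^2$ estimate for the planar Monge-Amp\`{e}re equation, in the explicit form due to Chen, Han and Ou, by comparing $1/u_{11}$ with an elementary barrier in fixed coordinates. The proof uses only calculus. It also replaces the square of the gradient in the exponent by its first power, which is optimal.
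\end{abstract}
\maketitle

\section{Introduction}

This note concerns convex solutions of the Monge-Amp\`{e}re equation
\begin{equation}\label{1.1}
\det D^2u=f(x) \quad \text{in } B_R(0)\subset\mathbb{R}^2,
\end{equation}
with $f>0$. Heinz \cite{H59} proved that their second derivatives can be bounded in the interior without any boundary condition. Pogorelov's singular solutions \cite{P78} rule out such a bound in dimensions $n\ge3$.

Several other proofs are now available. Chen-Han-Ou \cite{CHO16} obtained the explicit estimate \eqref{1.3} below by the maximum principle, with a cutoff built from an eigenvector field of $D^2u$. Liu \cite{L21} gave a shorter proof, which combines the partial Legendre transform, the $C^{1,\alpha}$ and Schauder estimates for uniformly elliptic equations, and an integral estimate of the modulus of convexity. Heinz's estimate is also contained in results on the $\sigma_2$ Hessian equation. We mention Guan-Qiu \cite{GQ19} for convex solutions, Li-Wu \cite{LW26} for $f\equiv1$ in all dimensions, and the two-point and three-point maximum principles of Hung-Liu-Trudinger (see \cite{HLT26}). The papers \cite{L21} and \cite{HLT26} allow H\"older or Dini continuous $f$, which we do not treat.

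We give a short and self-contained proof of the following theorem.

\begin{theorem}\label{th1.1}
Let $u\in C^4(B_R(0))$ be a convex solution of \eqref{1.1} with $f\ge m>0$. Then
\begin{equation}\label{1.2}
|D^2u(0)|\le C_1e^{C_2\frac{\sup|Du|}{R}},
\end{equation}
where
\[
C_1=256\sqrt m+\frac{6R\sup|\nabla f|}{\sqrt m}+\sqrt{R^2\sup|\nabla^2f|},\qquad C_2=\frac{20}{\sqrt m}.
\]
In particular, since $t\le1+t^2$,
\begin{equation}\label{1.3}
|D^2u(0)|\le \big(C_1e^{C_2}\big)\,e^{C_2\frac{\sup|Du|^2}{R^2}}.
\end{equation}
\end{theorem}

\begin{remark}
Estimate \eqref{1.3} is the main theorem of \cite{CHO16}, where the constants may depend also on an upper bound $M$ for $f$. For $f\equiv1$, an estimate of the form \eqref{1.2} was proved by Warren-Yuan \cite{WY09}, and the linear exponent is known to be optimal; see \cite{D19} and Example \ref{ex2.2}. We have not found \eqref{1.2} in the literature for nonconstant $f$.
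\end{remark}

\begin{remark}
After a normalization, the proof consists in showing that
\[
\frac1{u_{11}}+u\ \ge\ \varepsilon\, e^{4u_1}\cos\pi x_2
\]
in a strip, for an explicit $\varepsilon>0$. The direction $x_1$ is fixed once and for all, so no eigenvalue or eigenvector is differentiated. The terms quadratic in the third derivatives cancel identically. No modulus of convexity, Pogorelov estimate or linear regularity theory is needed.
\end{remark}

\begin{remark}
The closest earlier work is \cite{L21}, and the ingredients have classical sources. In the coordinates $y=(u_1,x_2)$, which go back to Darboux, Lewy and Heinz, the partial Legendre transform $u^*$ satisfies $fu^*_{y_1y_1}+u^*_{y_2y_2}=0$ and $u^*_{y_1y_1}=1/u_{11}$ (see \cite{L21}). Identity \eqref{2.1} below is this equation differentiated twice in $y_1$ and written in the original variables. Our barrier is the Phragm\'en-Lindel\"of function $e^{ay_1}\cos by_2$ of a strip. Localizing with $u$ itself is Pogorelov's idea \cite{P78}, and Lemma \ref{lem3.1} is a form of the standard area bound for sublevel sets of $u$. Our contribution is to combine these into a single comparison.
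\end{remark}

Section 2 contains the two identities that we need, together with an example. Theorem \ref{th1.1} is proved in Section 3.

\section{Derivatives of $1/u_{11}$ and of the barrier}

Let $u$ be a convex $C^4$ solution of \eqref{1.1} with $f>0$, so that $D^2u$ is positive definite. Subscripts on functions denote partial derivatives, and repeated indices are summed. The linearized operator
\[
L=F^{ij}\partial_i\partial_j=u_{22}\,\partial_1^2-2u_{12}\,\partial_1\partial_2+u_{11}\,\partial_2^2
\]
is elliptic. Since $F^{ij}u_{jk}=f\delta_{ik}$, we have $Lu=2f$.

\begin{proposition}\label{prop2.1}
Let $w=1/u_{11}$ and $H=e^{au_1}\cos bx_2$, where $a,b$ are constants. Then
\begin{align}
\label{2.1} Lw&=-2f_1ww_1-f_{11}w^2,\\
\label{2.2} LH&=\big[(a^2f-b^2)u_{11}+af_1\big]H.
\end{align}
\end{proposition}

\begin{proof}
Differentiating $u_{11}u_{22}-u_{12}^2=f$ once and twice in $x_1$ gives
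\begin{align}
\label{2.3} Lu_1&=u_{22}u_{111}-2u_{12}u_{112}+u_{11}u_{122}=f_1,\\
\notag Lu_{11}&=f_{11}+2Q,\qquad\text{where } Q=u_{112}^2-u_{111}u_{122}.
\end{align}
By \eqref{2.3},
\[
F^{ij}u_{11i}u_{11j}=u_{111}(u_{22}u_{111}-2u_{12}u_{112})+u_{11}u_{112}^2=f_1u_{111}+u_{11}Q.
\]
Therefore $Q$ cancels in
\[
Lw=-w^2Lu_{11}+2w^3F^{ij}u_{11i}u_{11j}=-f_{11}w^2+2f_1w^3u_{111}.
\]
This is \eqref{2.1}, because $w_1=-w^2u_{111}$.

Next, \eqref{2.3} and $F^{ij}u_{1i}u_{1j}=fu_{11}$ give $Le^{au_1}=(a^2fu_{11}+af_1)e^{au_1}$, while $L\cos bx_2=-b^2u_{11}\cos bx_2$. The cross term in $LH$ vanishes because $F^{2j}u_{1j}=0$. This proves \eqref{2.2}.
\end{proof}

The following example explains the choice of barrier, but is not used in the proof. It is not new: it is the partial Legendre transform of $\varepsilon\cosh y_1\cos y_2$, and to our recollection it appears in \cite{BMS22}.

\begin{example}\label{ex2.2}
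For $0<\varepsilon<1$ and $x\in B_1(0)$, put
\[
\rho=\sqrt{x_1^2+\varepsilon^2\cos^2x_2},\qquad u=x_1\arsinh\frac{x_1}{\varepsilon\cos x_2}-\rho .
\]
Then $u_1=\arsinh\frac{x_1}{\varepsilon\cos x_2}$, $u_2=\rho\tan x_2$, and
\[
u_{11}=\frac1\rho,\qquad u_{12}=\frac{x_1\tan x_2}{\rho},\qquad u_{22}=\rho+\frac{x_1^2\tan^2x_2}{\rho}.
\]
So $u$ is convex, $\det D^2u=1$, and $1/u_{11}=\varepsilon\cosh u_1\cos x_2$. Since $u_{11}(0)=1/\varepsilon$ and $\sup|Du|\le\log(1/\varepsilon)+C$, the power of $\sup|Du|$ in \eqref{1.2} cannot be lowered.
\end{example}

\section{Proof of Theorem \ref{th1.1}}

We may assume that the suprema in the theorem are finite. With $r=R/2$, replace $u$ and $f$ by
\[
\frac{u(rx)-u(0)-rDu(0)\cdot x}{\sqrt m\,r^2}\qquad\text{and}\qquad\frac{f(rx)}{m}.
\]
Then $u\in C^4(\overline{B}_1)$, and on $\overline B_1$ we have
\[
\det D^2u=f\ge1,\quad u\ge u(0)=0,\quad |Du|\le K,\quad|\nabla f|\le A,\quad|\nabla^2f|\le B,
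\]
where, in terms of the original functions,
\begin{equation}\label{3.1}
K=\frac{4\sup|Du|}{\sqrt m\,R},\qquad A=\frac{R\sup|\nabla f|}{2m},\qquad B=\frac{R^2\sup|\nabla^2f|}{4m}.
\end{equation}

We first choose the coordinate axes.

\begin{lemma}\label{lem3.1}
After a rotation, $u(q)\ge\frac1{128}$ for every $q\in\partial B_1$ with $|q_1|\le\frac12$ or $|q_2|\le\frac12$.
\end{lemma}

\begin{proof}
Rotate so that the minimum of $u$ on $\partial B_1$ is attained at $p=(1,1)/\sqrt2$. For $q$ as in the statement, put $h=u(q)\ge u(p)$ and $v(z)=u(z_1p+z_2q)$. Since $|\det(p,q)|\ge\frac{\sqrt3-1}{2\sqrt2}>\frac14$, we have $\det D^2v\ge\frac1{16}$.

By convexity, $0\le v\le h$ on the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. This triangle contains the disc of radius $\frac14$ centered at $z_0=(\frac14,\frac14)$. The function $v-16h|z-z_0|^2$ is nonnegative at $z_0$ and nonpositive on the boundary of the disc, so it has an interior maximum. At that point $0\le D^2v\le32hI$, and hence $(32h)^2\ge\frac1{16}$.
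\end{proof}

On the closure of $\Omega=B_1\cap\{|x_2|<\frac12\}$, consider the auxiliary function
\begin{equation}\label{3.2}
\phi=w+u-H,\qquad w=\frac1{u_{11}},\qquad H=\delta e^{4(u_1-K)}\cos\pi x_2,
\end{equation}
where
\[
\frac1\delta=128+(6+K)A+\sqrt B.
\]
Note that $0\le H\le\delta\le\frac1{128}$. We claim that $\phi\ge0$.

On $\partial\Omega$, either $|x_2|=\frac12$ and $H=0$, or $u\ge\frac1{128}\ge H$ by Lemma \ref{lem3.1}. So if the claim fails, $\phi$ has a negative minimum at an interior point. At that point, $\phi<0$ and $\phi_1=w_1+u_1-4u_{11}H=0$ give
\[
0<w<H\le\delta,\qquad ww_1=4H-u_1w.
\]
Inserting these into Proposition \ref{prop2.1}, with $a=4$ and $b=\pi$, and using $f\ge1$, we obtain
\begin{align*}
0\le L\phi&=2f-(16f-\pi^2)\frac Hw-f_1(12H-2u_1w)-f_{11}w^2\\
&\le\pi^2-14f+2(6+K)A\delta+B\delta^2\\
&\le\pi^2-14+2+1<0.
\end{align*}
This contradiction proves the claim.

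At the origin $u=u_1=0$, so $\phi(0)\ge0$ says that $u_{11}(0)\le\delta^{-1}e^{4K}$. Lemma \ref{lem3.1} is symmetric in the two coordinates, so the same bound holds for $u_{22}(0)$. By convexity and $6+K\le6e^K$,
\[
|D^2u(0)|\le u_{11}(0)+u_{22}(0)\le2\big(128+6A+\sqrt B\big)e^{5K}.
\]
The Hessian of the original solution at $0$ is $\sqrt m$ times this one, up to a rotation. Substituting \eqref{3.1} gives \eqref{1.2}, and the proof of Theorem \ref{th1.1} is complete. \qed

\begin{remark}
The dimension enters through Lemma \ref{lem3.1}, the cancellation of $Q$, and the identity $F^{22}=u_{11}$. The last of these makes the cost of the cutoff $\cos\pi x_2$ a bounded multiple of $u_{11}H$, which the factor $e^{4u_1}$ absorbs. In the $x_1$ direction the localization is done by $u$, and this costs only $Lu=2f$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMS22}
A. Bhattacharya, C. Mooney, R. Shankar, \emph{Gradient estimates for the Lagrangian mean curvature equation with critical and supercritical phase}, preprint, 2022.

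\bibitem{CHO16}
C. Chen, F. Han, Q. Ou, \emph{The interior $C^2$ estimate for the Monge-Amp\`ere equation in dimension $n=2$}, Anal. PDE \textbf{9} (2016), 1419--1432.

\bibitem{D19}
Q. Ding, \emph{Liouville type theorems and Hessian estimates for special Lagrangian equations}, arXiv:1912.00604.

\bibitem{GQ19}
P. Guan, G. Qiu, \emph{Interior $C^2$ regularity of convex solutions to prescribing scalar curvature equations}, Duke Math. J. \textbf{168} (2019), 1641--1663.

\bibitem{H59}
E. Heinz, \emph{On elliptic Monge-Amp\`ere equations and Weyl's embedding problem}, J. Analyse Math. \textbf{7} (1959), 1--52.

\bibitem{HLT26}
J.-Y. Hung, J. Liu, N. Trudinger, \emph{A new approach to interior estimates for fully nonlinear elliptic equations}, arXiv:2610.15457.

\bibitem{LW26}
Z. Li, K. Wu, \emph{Interior Hessian estimates for the quadratic Hessian equation}, arXiv:2608.23233.

\bibitem{L21}
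J. Liu, \emph{Interior $C^2$ estimate for Monge-Amp\`ere equation in dimension two}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2479--2486.

\bibitem{P78}
A. V. Pogorelov, \emph{The Minkowski multidimensional problem}, V. H. Winston \& Sons, Washington, D.C., 1978.

\bibitem{WY09}
M. Warren, Y. Yuan, \emph{Explicit gradient estimates for minimal Lagrangian surfaces of dimension two}, Math. Z. \textbf{262} (2009), 867--879.

\end{thebibliography}

\end{document}
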